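\documentclass[12pt,leqno]{article}

\usepackage{latexsym,amsmath,amssymb,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{On the Bondarenko--Radchenko theorem for strongly regular graphs with $\lambda=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bondarenko and Radchenko that a
strongly regular graph with parameters
$((n^2+3n-1)^2,n^2(n+3),1,n(n+1))$ can exist only for $n=1,2,4$. The
proof is self-contained. In particular, the diophantine equation at its
end is solved by congruences modulo $9$ and $37$.
\end{abstract}
{\bf Keywords:} strongly regular graph, Euclidean representation, Norton product, Games graph\\
{\bf AMS subject classification.} 05E30, 05C25, 05C50, 11D61

\section{Introduction}

Let $\Gamma$ be a $k$-regular graph on $v$ vertices. It is called
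strongly regular with parameters $(v,k,\lambda,\mu)$ if two distinct
vertices have $\lambda$ common neighbors when they are adjacent, and
$\mu$ when they are not. In terms of the adjacency matrix $A$, the
identity matrix $I$ and the all-one matrix $J$, this reads
\begin{equation}
\label{srg} AJ=kJ,\qquad A^2=kI+\lambda A+\mu(J-I-A).
\end{equation}
We refer to~\cite{BvM} for the general theory.

This paper is concerned with the parameters
\begin{equation}
\label{family} ((n^2+3n-1)^2,\ n^2(n+3),\ 1,\ n(n+1)),\qquad n\ge 1,
\end{equation}
for which the multiplicity of the negative eigenvalue equals the
valency. They are realized for $n=1,2,4$ by the lattice graph
$L_{3,3}$, the Brouwer--Haemers graph~\cite{BrHa} and the Games
graph~\cite{BrvL}. Bondarenko and Radchenko~\cite{BR} showed that no
other $n$ occurs.

\begin{theorem}
If $n$ is a positive integer other than $1$, $2$ and $4$, then no
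strongly regular graph has parameters~\eqref{family}.
\end{theorem}

The proof in~\cite{BR}, which is the only earlier one we know, has three
steps. An involutive automorphism $\sigma_u$ is attached to each vertex
$u$, these involutions are used to show that the number of vertices is a
power of $3$, and the equation $n^2+3n-1=3^m$ is settled by quoting
Bremner, Calderbank, Hanlon, Morton and Wolfskill~\cite{BCHMW} (see
also~\cite{BM}). Mohammadian and Tayfeh-Rezaie~\cite{MT} adapted this
plan to diamond-free graphs with $\lambda=2$, under an additional
hypothesis. We keep the plan and simplify each step.

The main change is in the first step. In~\cite{BR} the vertex
$\sigma_u(v)$ is found by solving a system of equations for triple
intersection numbers, and then proving a certain set of vectors linearly
independent by means of several auxiliary vertex sets and a $3\times3$
determinant. We define $\sigma_u(v)$ by a formula: it is the Norton
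product (see~\cite{CGS}) of the vectors representing $u$ and $v$. An
integrality criterion, Lemma~\ref{vertex}, shows that this product again
represents a vertex. The identities satisfied by the $\sigma_u$ can then
be read off the formula. In the second step, one application of
$\lambda=1$ gives a transitive abelian group, as is done for $\lambda=2$
in~\cite{MT} by other means. This replaces the word computations and the
verification of vector space axioms in~\cite{BR}. In the third step we
solve the equation directly. The method, reduction of a recurrence
sequence modulo suitable numbers, is standard, and we claim no novelty
for it.

The same argument gives the second result of~\cite{BR}. For this result
only, we rely as they do on Hill's theorem on caps~\cite{Hill}.

\begin{theorem}
Every strongly regular graph with parameters $(729,112,1,20)$ is
isomorphic to the Games graph.
\end{theorem}

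Section~2 sets up the vectors we work with. The involutions are
constructed in Section~3 and the abelian group in Section~4. Both
theorems are deduced in Section~5.

\section{Euclidean representation}

Throughout Sections 2--4, $\Gamma$ is a strongly regular graph with
vertex set $V$ and parameters~\eqref{family}, where $n\ge2$. Adjacency
is denoted by $\sim$. Put
$$
N=n^2+3n-1,\qquad c=\frac nN,\qquad M=nI-A,\qquad G=M+cJ,
$$
so that $|V|=N^2$ and $k=nN+n$. Equations~\eqref{srg} become
\begin{equation}
\label{M} MJ=-nNJ,\qquad M^2=NM+n(n+1)J.
\end{equation}
Hence $GJ=0$ and $G^2=GM=NM+nJ=NG$. So $G/N$ is an orthogonal
projection, and its rank is its trace $N(n+c)=k$. We may therefore write
$G=X^{T}X$, where $X$ has $k$ rows and $XX^{T}=NI$. The columns
$x_u\in\mathbb{R}^k$, $u\in V$, of $X$ satisfy
$$
\langle x_u,x_v\rangle=G_{uv}=
\begin{cases}
c+n, & \mbox{if }u=v,\\
c-1, & \mbox{if }u\sim v,\\
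c, & \mbox{otherwise}.
\end{cases}
$$
In particular, they are distinct. From $XJ=0$, $XX^{T}=NI$ and
$XM=XG=NX$ we get, for all $y\in\mathbb{R}^k$ and $u\in V$,
\begin{equation}
\label{frame} \sum_{a\in V}x_a=0,\qquad
\sum_{a\in V}\langle y,x_a\rangle x_a=Ny,\qquad
\sum_{a\sim u}x_a=(n-N)x_u.
\end{equation}

\section{Involutive automorphisms}

The goal of this section is the following statement.

\begin{proposition}
\label{inv} There are automorphisms $\sigma_u$, $u\in V$, of $\Gamma$
such that
$$
\sigma_u^2=e,\qquad \sigma_u(v)=\sigma_v(u),\qquad
\varphi\sigma_u\varphi^{-1}=\sigma_{\varphi(u)}
$$
for all $u,v\in V$ and all automorphisms $\varphi$ of $\Gamma$.
\end{proposition}

We first show how to recognize the vectors that represent vertices.

\begin{lemma}
\label{vertex} Let $y\in\mathbb{R}^k$ and $\|y\|^2=n+c$. If
$h(w)=\langle y,x_w\rangle-c$ is an integer for every $w\in V$, then
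$y=x_w$ for some $w\in V$.
\end{lemma}

\begin{proof}
The first two identities in~\eqref{frame} give $\sum_w h(w)=-nN$ and
$\sum_w(h(w)+c)^2=N(n+c)=k$. Equivalently,
\begin{equation}
\label{moments} \sum_{w\in V}h(w)=n-k,\qquad
\sum_{w\in V}h(w)(h(w)+1)=n(n+1).
\end{equation}
Let $H$ be the sum of $h(w)$ over all $w$ with $h(w)>0$. Every term of
the last sum in~\eqref{moments} is nonnegative, so $H\le n(n+1)$. By the
third identity in~\eqref{frame},
$$
H\ge\sum_{a\sim w}h(a)=-(n^2+2n-1)h(w)-n(n+1),\qquad w\in V.
$$
If $h(w)\le-2$, the right-hand side is at least $n^2+3n-2>n(n+1)$. Thus
$h\ge-1$ everywhere.

Let $D=\{w:h(w)=-1\}$. For $w\in D$, let $z_w$ be the orthogonal
projection of $x_w$ to $y^{\perp}$. For distinct $w,w'\in D$,
$$
\langle z_w,z_{w'}\rangle\le c-\frac{(c-1)^2}{n+c}
=\frac{(n+2)c-1}{n+c}<0,
$$
because $n(n+2)<N$. Vectors with pairwise negative inner products are
affinely independent. (This classical fact goes back at least to
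Rankin~\cite{R}, and its proof also underlies a step of~\cite{BR}.)
Indeed, an affine dependence with coefficients $\alpha_w$ would give a
vector
$$
z=\sum_{\alpha_w>0}\alpha_wz_w=\sum_{\alpha_w<0}|\alpha_w|z_w,
$$
with both sums nonempty, and multiplying the two sums would give
$\langle z,z\rangle<0$. As $\dim y^{\perp}=k-1$, we have $|D|\le k$.

Now~\eqref{moments} yields $H=|D|+n-k\le n$. If $h$ is largest at $w$,
then~\eqref{moments} also yields
$$
n(n+1)\le H(h(w)+1)\le n(h(w)+1).
$$
So $h(w)\ge n$, and $\|y-x_w\|^2=2(n-h(w))\le0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{inv}]
For $u\in V$ define a linear map $R_u$ of $\mathbb{R}^k$ by
$$
R_uy=\sum_{a\in V}G_{ua}\langle y,x_a\rangle x_a
=ny+\sum_{a\in V}M_{ua}\langle y,x_a\rangle x_a,
$$
where the second equality follows from~\eqref{frame}.

We claim that $R_u$ is an orthogonal involution. For $b\sim u$, let $b'$
be the common neighbor of $b$ and $u$. By~\eqref{frame} and $cN=n$,
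\begin{align*}
R_ux_b&=nx_b+n(c-1)x_u-\sum_{a\sim u}\langle x_b,x_a\rangle x_a\\
&=nx_b+n(c-1)x_u-\bigl(nx_b-x_{b'}+c(n-N)x_u\bigr)=x_{b'}.
\end{align*}
The $k$ vectors $x_b$, $b\sim u$, have Gram matrix $nI-P+cJ$, where $P$
is the permutation matrix of the involution $b\mapsto b'$. This matrix
is positive definite since $n\ge2$, so, as observed in~\cite{BR}, these
vectors form a basis of $\mathbb{R}^k$. The map $R_u$ permutes this
basis according to $P$, and $P$ commutes with the Gram matrix. The claim
follows.

Next, let $u,v,w\in V$ be arbitrary. The matrix $M$ is integral and
$cN=n$, so modulo $\mathbb{Z}$ we obtain from~\eqref{M}
\begin{align*}
\langle R_ux_v,x_w\rangle
&=n(M_{vw}+c)+\sum_{a\in V}M_{ua}(M_{va}+c)(M_{wa}+c)\\
&\equiv nc+c(M^2)_{uv}+c(M^2)_{uw}-nNc^2\\
&\equiv c\bigl(n+2n(n+1)-n^2\bigr)=c(N+1)\equiv c.
\end{align*}
Also $\|R_ux_v\|^2=\|x_v\|^2=n+c$. By Lemma~\ref{vertex}, there is a
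vertex $\sigma_u(v)$ with $R_ux_v=x_{\sigma_u(v)}$. Since $R_u$ is an
orthogonal involution, $\sigma_u$ is an automorphism of $\Gamma$ and
$\sigma_u^2=e$. Finally, the rows of $G$ are distinct, so $\sigma_u(v)$
is the only vertex $z$ such that
$$
G_{zw}=\sum_{a\in V}G_{ua}G_{va}G_{wa}\quad\mbox{for all }w\in V.
$$
This condition is symmetric in $u$ and $v$ and is preserved by
automorphisms of $\Gamma$, which gives the other two identities.
\end{proof}

\section{The group of translations}

Products of two involutions will now provide a regular group of
automorphisms.

\begin{proposition}
\label{group} The set $S=\{\sigma_u\sigma_v:u\sim v\}$ generates an
elementary abelian $3$-group that acts regularly on $V$. In particular,
$N$ is a power of $3$.
\end{proposition}

\begin{proof}
Let $t=\sigma_u\sigma_v\in S$. We begin with two observations
from~\cite{BR}. First, by Proposition~\ref{inv},
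$$
\sigma_u\sigma_v\sigma_u=\sigma_{\sigma_u(v)}=\sigma_{\sigma_v(u)}
=\sigma_v\sigma_u\sigma_v,
$$
so $t^3=e$. Second, for any $z\in V$ the automorphism $\sigma_u\sigma_z$
sends $u$ to $z$ and $v$ to $t(z)$, so $z\sim t(z)$. Thus every element
of $S$ moves every vertex to a neighbor, and $z$, $t(z)$, $t^{-1}(z)$
form a triangle.

Now take any $w\in V$ and put $t'=\sigma_wt\sigma_w$. Both
$$
t'=\sigma_{\sigma_w(u)}\sigma_{\sigma_w(v)}\qquad\mbox{and}\qquad
t't^{-1}=\sigma_w\sigma_{t(w)}
$$
belong to $S$. Hence $t'(z)$ is adjacent to $z$ and to $t(z)$, and
$\lambda=1$ forces $t'(z)=t^{-1}(z)$. So conjugation by any $\sigma_w$
inverts $t$, and therefore $t$ commutes with every element of $S$.

It follows that $S$ generates an elementary abelian $3$-group. This
group is transitive, because $t(u)=\sigma_u\sigma_u(v)=v$ and $\Gamma$
is connected. A transitive abelian permutation group is regular, so its
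order is $|V|=N^2$.
\end{proof}

\section{Proof of main results}

It remains to solve the diophantine equation. The next lemma is known
from~\cite{BCHMW}, but we prove it here.

\begin{lemma}
\label{dio} If $y$ and $m$ are positive integers and
$y^2=4\cdot3^m+13$, then $m\le3$.
\end{lemma}

\begin{proof}
If $m=2a$, then $(y-2\cdot3^a)(y+2\cdot3^a)=13$. The factors are $1$ and
$13$, so $m=2$.

Let $m=2a+1$. Then $\xi=y+3^a\sqrt{12}$ has norm $13$ in
$\mathbb{Z}[\sqrt{12}]$. The unit $\varepsilon=7+2\sqrt{12}$ has norm
$1$ and satisfies $\varepsilon+\varepsilon^{-1}=14$. Multiply $\xi$ by a
power of $\varepsilon$ to get a number $p+q\sqrt{12}$ in the interval
$[\sqrt{13/\varepsilon},\sqrt{13\varepsilon}\,]$. Its conjugate lies in
the same interval, whose length is $\sqrt{13}\cdot\sqrt{12}$. Hence
$p>0$ and $2|q|\le\sqrt{13}$, which leaves only $p=5$, $q=\pm1$.
Conjugating if $q=-1$, we see that $3^a=\pm s_j$ for some
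$j\in\mathbb{Z}$, where $s_j$ is the coefficient of $\sqrt{12}$ in
$(5+\sqrt{12})\varepsilon^j$. These numbers satisfy
$$
s_0=1,\qquad s_1=17,\qquad s_{j+1}=14s_j-s_{j-1},
$$
which gives the following residues:
$$
\begin{array}{c|rrrrrrrrrrr}
j&0&1&2&3&4&5&6&7&8&9&10\\ \hline
s_j\bmod 9&1&8&3&7&5&0&4&2&6&1&8\\
s_j\bmod 37&1&17&15&8&23&18&7&6&3&-1&-17
\end{array}
$$
By the last two columns, $s_{j+9}\equiv s_j\pmod 9$ and
$s_{j+9}\equiv-s_j\pmod{37}$ for all $j\in\mathbb{Z}$.

Suppose that $a\ge2$. Then $9$ divides $s_j$, so $j\equiv5\pmod9$ and
$3^a\equiv\pm18\pmod{37}$, that is, $3^{a-2}\equiv\pm2\pmod{37}$. But
$3\equiv15^2$ is a square modulo $37$, while $2$ and $-2$ are not,
because $37\equiv5\pmod 8$. So $a\le1$ and $m\le3$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Assume that a graph with parameters~\eqref{family} exists and that
$n\ge2$. By Proposition~\ref{group}, $n^2+3n-1=3^m$ for some $m\ge2$,
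and so $(2n+3)^2=4\cdot3^m+13$. Lemma~\ref{dio} gives $m=2$ or $m=3$,
that is, $n=2$ or $n=4$.
\end{proof}

For Theorem 2, recall that a cap in a projective space is a set of
points no three of which are collinear. Hill~\cite{Hill} proved that any
two caps of $56$ points in $PG(5,3)$ are projectively equivalent. The
deduction below is that of~\cite{BR}.

\begin{proof}[Proof of Theorem 2]
Proposition~\ref{group} with $n=4$ lets us identify $V$ with $F_3^6$ so
that all translations are automorphisms. Then $x\sim y$ if and only if
$x-y\in C$, where $C=-C$ is the set of the $112$ neighbors of $0$. The
set $C$ determines $56$ points of $PG(5,3)$. Three collinear points
among them could be represented by vectors $x,y,x+y\in C$, and then the
adjacent vertices $0$ and $x+y$ would have the two common neighbors $x$
and $y$. So the $56$ points form a cap. By Hill's theorem, $C$ is unique
up to an invertible linear map. Thus any two graphs with these
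parameters are isomorphic, and the Games graph is one of them.
\end{proof}

\end{document}
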